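\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\id}{injdim}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cogen}{Cogen}
\newcommand{\cC}{\mathcal{C}}

\title[Dominant dimension and tilting modules: a direct proof]{A direct proof of the tilting and cotilting criteria for dominant dimension at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

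\begin{document}

\begin{abstract}
Nguyen, Reiten, Todorov and Zhu characterized artin algebras of dominant dimension at least $2$ by the existence of a tilting module, or of a cotilting module, generated and cogenerated by projective-injectives. They also determined both modules.

We give a short, self-contained proof of their theorem. It uses neither the theorem on the number of summands of a tilting module nor M\"uller's theorem on the left-right symmetry of dominant dimension. A single lifting argument both produces the tilting module and shows that the tilting and cotilting conditions express the vanishing of the same group, $\Ext^1_\Lambda(\Omega^{-1}\Lambda,\Omega D\Lambda)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an artin algebra $\Lambda$ with standard duality $D$. Modules are finitely generated left modules, and $\Omega$ and $\Omega^{-1}$ denote the minimal syzygy and cosyzygy. Let $Q$ be the basic module for which $\add Q$ consists of all projective-injective modules. Write $\Gen Q$ for the class of quotients of the modules $Q^m$, write $\Cogen Q$ for the class of modules embedding in some $Q^m$, and put $\cC_\Lambda:=\Gen Q\cap\Cogen Q$. Up to isomorphism and without repetition, let $\{P_i\}$ list the indecomposable projectives that are not injective, and $\{I_i\}$ the indecomposable injectives that are not projective.

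Crawley-Boevey and Sauter \cite[Lemma 1.1]{CBS} proved that, among algebras of global dimension at most $2$, a tilting module in $\cC_\Lambda$ singles out the Auslander algebras. Nguyen, Reiten, Todorov and Zhu removed the hypothesis on the global dimension. Our purpose is to give a simpler proof of their main result \cite[Theorem 1]{NRTZ}:

\begin{mainthm}\label{main}
For every artin algebra $\Lambda$ the following hold.
\begin{enumerate}
\item These conditions are equivalent:
\begin{enumerate}
\item[(a)] $\domdim\Lambda\geq 2$,
\item[(b)] there is a tilting module $T_\cC$ in $\cC_\Lambda$,
\item[(c)] there is a cotilting module $C_\cC$ in $\cC_\Lambda$.
\end{enumerate}
\item Every module $T_\cC$ as in {\rm(b)} is isomorphic to $Q\oplus\bigoplus_i\Omega^{-1}P_i$.
\item Every module $C_\cC$ as in {\rm(c)} is isomorphic to $Q\oplus\bigoplus_i\Omega I_i$.
\end{enumerate}
\end{mainthm}

The proof in \cite{NRTZ} uses Bongartz completion, a numerical criterion for tilting, and minimal approximations. The shortest earlier treatment known to us is that of Pressland and Sauter \cite[Section 2]{PS}, who work over a field and allow higher projective dimension. Adachi and Tsukamoto \cite{AT} prove a relative version by means of minimal approximations. Both \cite{NRTZ} and \cite{PS} rely on two outside theorems. The first says that a tilting module has as many non-isomorphic indecomposable summands as there are simple modules. The second, needed for (c), is M\"uller's equality $\domdim\Lambda=\domdim\Lambda^{op}$ \cite[Theorem 4]{M}. The usual proofs of both pass to an endomorphism algebra, through the tilting theorem and the double centralizer property respectively; see \cite{HR} and \cite[Section 2]{MS}.

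The proof given here needs neither theorem. Apart from basic properties of $D$, $\Ext^1$, projective covers and injective envelopes, it uses only Schanuel's lemma and the Krull--Schmidt property. Put $X=\Omega^{-1}\Lambda$ and $Y=\Omega D\Lambda$. As soon as $\Lambda$ embeds in a projective-injective module, one lifting argument and its dual give
\[
X\in\Cogen Q\iff \Ext^1_\Lambda(X,Y)=0\iff Y\in\Gen Q .
\]
This is proved in Section~\ref{sec:ext}. In Section~\ref{sec:tilting} we identify the condition on the left with (b), using a pushout in place of the count of summands. By duality the condition on the right is (c). The description of the algebras with a tilting-cotilting module in $\cC_\Lambda$ \cite[Theorem 2]{NRTZ} then follows in a few lines (Corollary~\ref{both}).

Several ingredients come from earlier work. The tilting module built from $Q\oplus X$ appears in \cite{CX} and \cite{CBS}; see also \cite[Section 4]{EM} for a short verification of the axioms. Lemma~\ref{lifting} is a special case of the classical description of a tilting torsion class by $\Ext$-vanishing \cite{HR}, although we prove it directly. The closest precedent for our use of it is the proof of \cite[Lemma 1.1]{CBS}. There, in global dimension at most $2$, a cosyzygy of $\Lambda$ is shown to lie in $\Cogen Q$ by testing $\Ext^1$ against a tilting-cotilting module. Testing against $Y$ needs no hypothesis on the global dimension and makes the argument self-dual. Finally, the symmetry in Proposition~\ref{symmetry} is a case of M\"uller's theorem, and was also proved in terms of codominant dimension by Hill \cite{H} and Eerkes \cite{E1,E2}. We have not compared our argument with theirs, and claim no priority for that step taken alone.

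\section{Projective-injectives and the vanishing of $\Ext^1$}\label{sec:ext}

\subsection{The modules $X$ and $Y$}

We begin with the definitions. As in \cite{NRTZ}, tilting modules are classical and basic.

\begin{defn}
A basic module $T$ is \textbf{tilting} if $\pd T\leq1$, $\Ext^1_\Lambda(T,T)=0$, and there is an exact sequence
\begin{equation}\label{T}
0\to\Lambda\to T_0\to T_1\to0\qquad\text{with }T_0,T_1\in\add T.
\end{equation}
A module $C$ is \textbf{cotilting} if $DC$ is a tilting $\Lambda^{op}$-module. We write $\domdim\Lambda\geq2$ if the first two terms of the minimal injective resolution of ${}_\Lambda\Lambda$ are projective.
\end{defn}

Let $I(M)$ and $P(M)$ be the injective envelope and the projective cover of a module $M$. Since $I(M)$ is a summand of every injective module containing $M$, we have $M\in\Cogen Q$ exactly when $I(M)$ is projective. Dually, $M\in\Gen Q$ exactly when $P(M)$ is injective. Put $E=I(\Lambda)$ and $F=P(D\Lambda)$, and define $X$ and $Y$ by the exact sequences
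\begin{equation}\label{XY}
0\to\Lambda\to E\to X\to0,\qquad\qquad 0\to Y\to F\to D\Lambda\to0.
\end{equation}
The definition of dominant dimension now reads
\begin{equation}\label{dom}
\domdim\Lambda\geq2\iff \Lambda,X\in\Cogen Q.
\end{equation}

\subsection{A self-dual condition}

The modules $X$ and $Y$ detect generation and cogeneration by $Q$:

\begin{lem}\label{lifting}
Let $M$ be a module.
\begin{enumerate}
\item Suppose $\Lambda\in\Cogen Q$. Then $M\in\Gen Q$ if and only if $\Ext^1_\Lambda(X,M)=0$.
\item Suppose $D\Lambda\in\Gen Q$. Then $M\in\Cogen Q$ if and only if $\Ext^1_\Lambda(M,Y)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $E$ is projective, so $\Ext^1_\Lambda(X,M)=0$ says that every map $\Lambda\to M$ extends to $E$. If this holds, an epimorphism $\Lambda^m\to M$ extends to an epimorphism $E^m\to M$, and so $M\in\Gen Q$. Conversely, let $Q^m\to M$ be an epimorphism. Any map $\Lambda\to M$ lifts to $Q^m$, and the lift extends to $E$ because $Q^m$ is injective.

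(2) This is (1) for the algebra $\Lambda^{op}$ and the module $DM$.
\end{proof}

\begin{prop}\label{symmetry}
We have $\Lambda,X\in\Cogen Q$ if and only if $D\Lambda,Y\in\Gen Q$.
\end{prop}

\begin{proof}
The groups $\Ext^1_\Lambda(X,D\Lambda)$ and $\Ext^1_\Lambda(\Lambda,Y)$ are zero. By Lemma~\ref{lifting}, each of the conditions $\Lambda\in\Cogen Q$ and $D\Lambda\in\Gen Q$ therefore implies the other. When they hold, both parts of the lemma apply and give
\[
X\in\Cogen Q\iff\Ext^1_\Lambda(X,Y)=0\iff Y\in\Gen Q.\qedhere
\]
\end{proof}

\begin{exm}
For the path algebra of the quiver $1\to2$, the module $Q$ has length two, with top $X$ and socle $Y$. Here $\Lambda\in\Cogen Q$, and the non-split sequence $0\to Y\to Q\to X\to0$ shows at once that $X\notin\Cogen Q$ and that $Y\notin\Gen Q$.
\end{exm}

\section{Tilting and cotilting modules in $\cC_\Lambda$}\label{sec:tilting}

\subsection{The tilting module generated by $Q$}

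Put
\[
U:=Q\oplus\bigoplus_i\Omega^{-1}P_i .
\]
Injective envelopes commute with finite direct sums. Hence the cosyzygy of any projective module is a sum of copies of the $\Omega^{-1}P_i$, and all of these occur in $X$. In particular,
\begin{equation}\label{add}
\add U=\add(Q\oplus X).
\end{equation}
The following standard lemma serves only to fix the multiplicities in Theorem~\ref{main}.

\begin{lem}\label{basic}
If $\Lambda\in\Cogen Q$, then the modules $Z_i:=\Omega^{-1}P_i$ are non-projective, pairwise non-isomorphic and indecomposable. Thus $U$ is basic.
\end{lem}

\begin{proof}
The sequence $0\to P_i\to I(P_i)\to Z_i\to0$ does not split, so $Z_i$ is not projective. Its middle term is projective. So if $Z_i\cong Z_j$, then Schanuel's lemma gives $P_i\oplus I(P_j)\cong P_j\oplus I(P_i)$, and comparing the non-injective summands gives $i=j$.

An endomorphism $f$ of $Z_i$ lifts to an endomorphism $h$ of $I(P_i)$ preserving $P_i$. Since $\End_\Lambda(P_i)$ is local, one of $h$ and $1-h$ is injective on the essential submodule $P_i$. That map is injective on $I(P_i)$, hence bijective. So one of $f$ and $1-f$ is surjective. For idempotent $f$ this forces $f=1$ or $f=0$, and $Z_i$ is indecomposable.
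\end{proof}

\begin{prop}\label{unique}
Suppose $\Lambda\in\Cogen Q$. Then:
\begin{enumerate}
\item $U$ is a tilting module in $\Gen Q$.
\item Every $M\in\Gen Q$ with $\pd M\leq1$ lies in $\add U$.
\item Every tilting module $T\in\Gen Q$ is isomorphic to $U$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $E\in\add Q$. In view of \eqref{add}, the first sequence in \eqref{XY} shows that $U\in\Gen Q$ and $\pd U\leq1$, and it serves as \eqref{T}. Lemma~\ref{lifting}(1) gives $\Ext^1_\Lambda(Q\oplus X,U)=0$, and $U$ is basic by Lemma~\ref{basic}.

(2) Write $M\cong Q^m/P$. Then $P$ is projective, since $\pd M\leq 1$. As $Q^m$ is injective, it decomposes as $I(P)\oplus Q'$ with $P\subseteq I(P)$. Hence $M\cong\Omega^{-1}P\oplus Q'\in\add U$.

(3) Take the sequence \eqref{T} for $T$. The injective module $Q$ embeds in $\Lambda$, hence in $T_0$, so $Q\in\add T$. The pushout $W$ of $\Lambda\to T_0$ and $\Lambda\to E$ fits into exact sequences
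\[
0\to T_0\to W\to X\to0,\qquad\qquad 0\to E\to W\to T_1\to0.
\]
The first splits by Lemma~\ref{lifting}(1), and the second splits because $E$ is injective. Therefore
\[
T_0\oplus X\cong E\oplus T_1\in\add T .
\]
So $U\in\add T$ by \eqref{add}, while $T\in\add U$ by (2). Both modules are basic, so $T\cong U$.
\end{proof}

\subsection{Existence in terms of dominant dimension}

It remains to combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{main}]
Each of (a) and (b) implies $\Lambda\in\Cogen Q$, by \eqref{dom} and \eqref{T} respectively. Under this condition, $U$ is the only tilting module in $\Gen Q$ by Proposition~\ref{unique}. This proves (2). Together with \eqref{add} and \eqref{dom}, it also gives
\[
\text{(b)}\iff\Lambda,U\in\Cogen Q\iff\Lambda,X\in\Cogen Q\iff\text{(a)}.
\]

Now apply this to $\Lambda^{op}$ and dualize. The duality $D$ preserves projective-injectives, and it interchanges $\Gen$ with $\Cogen$, cosyzygies with syzygies, and tilting with cotilting modules. We obtain (3) and
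\[
\text{(c)}\iff D\Lambda,Y\in\Gen Q.
\]
By Proposition~\ref{symmetry}, conditions (b) and (c) are equivalent.
\end{proof}

\subsection{When the two modules coincide}

We finish by recovering \cite[Theorem 2]{NRTZ}. In the terminology of that paper, $\Lambda$ is \textbf{$1$-Auslander-Gorenstein} if $\id{}_\Lambda\Lambda\leq2\leq\domdim\Lambda$.

\begin{cor}\label{both}
Some module in $\cC_\Lambda$ is both tilting and cotilting exactly when $\Lambda$ is $1$-Auslander-Gorenstein.
\end{cor}

\begin{proof}
Both conditions imply $\domdim\Lambda\geq2$, so assume this. By \eqref{XY} and \eqref{add}, we have $\id{}_\Lambda\Lambda\leq2$ if and only if $\id T_\cC\leq1$. The latter holds if $T_\cC$ is cotilting. Conversely, if $\id T_\cC\leq1$, the dual of Proposition~\ref{unique}(2) gives $T_\cC\in\add C_\cC$. There are as many modules $P_i$ as modules $I_i$. By Lemma~\ref{basic} and its dual, the basic modules $T_\cC$ and $C_\cC$ thus have equally many indecomposable summands. Hence $T_\cC\cong C_\cC$.
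\end{proof}

\end{document}
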